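\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\CP}{\mathbb{C}P^{N-1}}

\begin{document}

\title{Inverse scattering and the Casimir force for the large-$N$ $\CP$ model with Dirichlet boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The renormalised large-$N$ gap equation of the two-dimensional $\CP$ model with aligned Dirichlet boundaries is shown to have exactly one solution on every interval and on the half-line. The half-line solution is obtained explicitly by inverse scattering. A manifestly positive formula for the string tension is derived. It shows that the Casimir force is attractive at every separation, contrary to earlier reports, and yields the exact asymptotics of the force for short and long intervals.
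\end{abstract}

\section{Introduction}

The two-dimensional $\CP$ model is a standard example of asymptotic freedom and mass generation. On the infinite line it was solved in the limit $N\to\infty$ by D'Adda, L\"uscher and Di~Vecchia \cite{DLV} and by Witten \cite{Wit}: the Lagrange multiplier $\lambda$ that constrains the field takes a constant value $\Lambda^2$. On an interval $(0,L)$ the model describes a non-Abelian vortex stretched between two monopoles, and $\lambda$ is no longer constant. If the field is fixed in the same direction at both ends, it acquires a mean value $\sqrt N\sigma(x)$, and the saddle-point equations read \cite{BKO}
\begin{equation}\label{eq:formal}
\sigma''=\lambda\sigma,\qquad \sigma(x)^2+\sum_n\frac{\varphi_n(x)^2}{2\omega_n}=r .
\end{equation}
Here $\omega_n^2$ and $\varphi_n$ are the Dirichlet eigenvalues and normalised eigenfunctions of $H=-\partial_x^2+\lambda(x)$. The inverse coupling $r$ absorbs the logarithmic divergence of the sum. The same equations govern the $O(N)$ sigma model with fixed boundary spins.

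The literature on these equations is contradictory. With an ansatz of constant $\lambda$ and $\sigma$, Milekhin \cite{Mil} found a transition to a massless Higgs phase for small $L$. Bolognesi, Konishi and Ohashi \cite{BKO} showed that constants cannot solve \eqref{eq:formal}. They found a single branch of solutions numerically and, assuming $x^2\lambda\to0$, argued that
\begin{equation}\label{eq:BKO}
\lambda(x\to0)\simeq\frac{1}{2x^2\ln(1/x)} .
\end{equation}
Flachi \emph{et al} \cite{FNTY} proposed elliptic profiles with a different boundary singularity, and obtained two phases and a Casimir force that changes sign. Betti \emph{et al} \cite{BBGKO} upheld the single branch and constructed a renormalised energy. From estimates and preliminary numerics they too concluded that the force is repulsive, for $L$ of order $1/\Lambda$. The disagreement is reviewed in \cite{CGM}. As far as we are aware, neither existence nor uniqueness has been proved, and no solution with the behaviour \eqref{eq:BKO} is known analytically, even on the half-line.

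Our purpose is to settle these questions. We prove existence, uniqueness and \eqref{eq:BKO} for all $L\le\infty$, we determine the half-line solution, and we show that the force is always attractive. The last statement also holds for the energy as defined in \cite{BBGKO}.

Several earlier results and techniques bear on ours. For the $O(\infty)$ model above two dimensions with a free surface, the critical potential was found by Bray and Moore \cite{BM}. In three dimensions, Rutkevich and Diehl \cite{RD} determined its scattering data away from criticality; this is the closest precedent for our treatment of the half-line. Ghoshal \cite{Gho} obtained reflection amplitudes of the $O(N)$ sigma model from the bootstrap. Reflection positivity implies attraction between mirror images in a wide class of field theories \cite{KK,Bac}, and we use a reflection inequality of this type at the level of the saddle point. We also use the third-order equation for products of solutions \cite{GD}, in the manner familiar from the Neumann system \cite{Mos}. Our uniqueness argument follows the pattern known for elliptic equations with boundary blow-up \cite{LN}.

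In section~\ref{sec:gap} we formulate the problem, establish a comparison principle, and analyse the equation with a cutoff. In section~\ref{sec:sol} the cutoff is removed and the half-line problem is solved. Section~\ref{sec:force} applies the results to the force. Section~\ref{sec:end} states what remains open.

\section{The gap equation with and without a cutoff}\label{sec:gap}

We set $\Lambda=1$ and write $\kappa=\sqrt{1+p^2}$. Let $\sigma>0$ satisfy $\sigma''=\lambda\sigma$ on an open interval $I$, with $\lambda$ locally bounded, and put $w=\sigma^2$. For $I=(0,L)$, $L<\infty$, positivity is no restriction: if $\sigma$ is positive near both ends and has a zero, it has two, and $H$ then has negative spectrum.

Let $G(x,y)$ be the kernel of $(H+p^2)^{-1}$ for the Dirichlet (Friedrichs) realisation of $H$. Its diagonal $g(x,p)$ is given by
\begin{equation}\label{eq:g}
\frac1{g(x,p)}=\inf_u\int_I\big[u'^2+(\lambda+p^2)u^2\big]=\frac{c_w(x,p)}{w(x)},\qquad
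c_w(x,p)=\inf_h\int_I w\,(h'^2+p^2h^2).
\end{equation}
Both infima run over compactly supported $H^1$ functions equal to $1$ at $x$; they are related by $u=\sigma h/\sigma(x)$. Three properties follow at once.
\begin{enumerate}
\item[(a)] If $I_2\subset I_1$ and $w_1/w_2$ attains its maximum over $I_2$ at $x_0$, then $g_1(x_0,p)\ge g_2(x_0,p)$.
\item[(b)] If $I\subset(0,\infty)$ and $\lambda\ge1$, then $g(x,p)\le(1-\rme^{-2\kappa x})/(2\kappa)$.
\item[(c)] If $\lambda\le M/\ell^2$ on a subinterval of length $\ell$ centred at $x$, with $M>0$, then
\[
g(x,p)\ge\ell\,g_M(\ell p),\qquad
g_M(q)=\frac{\tanh\frac12\sqrt{q^2+M}}{2\sqrt{q^2+M}}=\frac1{2q}+O(q^{-3}).
\]
\end{enumerate}

For a frequency cutoff $0<P\le\infty$ we write $\av{h}=\pi^{-1}\int_0^Ph\,\rmd p$, an improper integral when $P=\infty$. The \emph{gap equation} is
\begin{equation}\label{eq:gap}
w(x)=\av{\frac1{2\kappa}-g(x,p)} .
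\end{equation}
For $P<\infty$ it reads $w+\av g=r$ with $r=\av{1/(2\kappa)}$, and we require $w\to r$ at each finite endpoint. For $P=\infty$ we require $w\to\infty$ there, at no prescribed rate. On the half-line we require in addition that $\sigma$ decay with the bulk mass, $x^{-1}\ln\sigma\to-1$ as $x\to\infty$. These conditions are always included in the word ``solution''.

The case $P=\infty$ is the renormalised equation of \cite{BKO,BBGKO}. There the sum in \eqref{eq:formal} is damped by $\rme^{-\epsilon\omega_n}$, which turns it into $\av{g\cos p\epsilon}$, and $r$ is taken to be $K_0(\epsilon)/2\pi+o(1)=\av{\cos(p\epsilon)/2\kappa}+o(1)$. The limit $\epsilon\to0$ gives \eqref{eq:gap} whenever the integral converges absolutely, as it will for our solutions.

We shall need the effect of a dilation. If $w$ solves \eqref{eq:gap} with $P=\infty$ and $\tilde w(b+sx)=w(x)$, then $\tilde g(b+sx,p)=s\,g(x,sp)$. Hence
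\begin{equation}\label{eq:dil}
\av{\frac1{2\kappa}-\tilde g}=\tilde w+\frac1{2\pi}\ln\frac1s .
\end{equation}

\subsection{Comparison of solutions}

\begin{lemma}[Comparison principle]\label{lem:comp}
Let $w_1,w_2$ be solutions with the same $P\le\infty$ on intervals $I_1\supset I_2$. Suppose that $I_2$ is bounded, or that $P=\infty$ and $I_1=I_2=(0,\infty)$. Then $w_1\le w_2$ on $I_2$. Moreover, every solution on $(0,L)$ satisfies
\begin{equation}\label{eq:upper}
w(x)\le C+\frac1{2\pi}\ln_+\frac1x,\qquad 0<x\le L/2,
\end{equation}
with $C$ independent of $P$ and $L$.
\end{lemma}

Suppose first that $P<\infty$. At the ends of $I_2$ we have $w_1\le r=w_2$. If the maximum of $w_1/w_2$ exceeded $1$, it would be attained at an interior point $x_0$. But then (a) and \eqref{eq:gap} give $w_1(x_0)\le w_2(x_0)$, a contradiction.

Now let $P=\infty$, $s<1$ and $\delta=(2\pi)^{-1}\ln(1/s)$. If $I_2$ is bounded, let $\tilde w$ be $w_2$ contracted by the factor $s$ about the midpoint of $I_2$. The ratio $w_1/\tilde w$ vanishes at the ends of the contracted interval, so it has a maximum $t$ at some $x_0$. By (a) and \eqref{eq:dil}, $t\tilde w(x_0)\le\tilde w(x_0)+\delta$. Thus $t\le1+\delta/\min w_2$, and $s\to1$ gives the claim.

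On the half-line take instead $\tilde w(x)=w_1((x+b)/s)$ with $b>0$. The ratio $\tilde w/w_2$ vanishes at $0$ and at $\infty$. At its maximum, (a) and \eqref{eq:dil} give $\tilde w+\delta\le w_2$. Hence $\tilde w\le w_2$ everywhere, and we let $b\to0$ and $s\to1$.

To obtain \eqref{eq:upper}, compare $w$ with the square of $\bar\sigma(y)=1/\cos[\pi(y-x)/x]$ on $(x/2,3x/2)$. The ratio $w/\bar\sigma^2$ is maximal at a point $y_0$, at some distance $d\le x/2$ from the ends of this interval. On the interval of length $d$ centred at $y_0$ we have $\bar\sigma''/\bar\sigma\le2\pi^2/d^2$. Therefore (a) and (c) give
\[
w(y_0)\le\av{\frac1{2\kappa}-d\,g_{2\pi^2}(dp)}\le C+\frac1{2\pi}\ln_+\frac1d .
\]
Since $w(x)\le w(y_0)\sin^2(\pi d/x)$ and $\sin^2(\pi d/x)\ln(x/d)$ is bounded, \eqref{eq:upper} follows. This proves the lemma.

\subsection{The case of a finite cutoff and a finite interval}

\begin{lemma}[Regularised solution]\label{lem:cut}
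For $P<\infty$ and $L<\infty$ there is exactly one solution on $(0,L)$. It is smooth on $[0,L]$ and symmetric about $L/2$. Its potential satisfies $\lambda>1$ and is nonincreasing on $[0,L/2]$.
\end{lemma}

Uniqueness is contained in Lemma~\ref{lem:comp}. For existence, write \eqref{eq:gap} as
\[
w=\mathcal Tw,\qquad \mathcal Tw=\frac{r}{1+\av{1/c_w}} .
\]
The map $\mathcal T$ is defined on measurable functions bounded away from $0$ and $\infty$, and it preserves order. Clearly $\mathcal Tr\le r$. By (b), the function $\underline w=\av{\rme^{-2\kappa L}/2\kappa}\rme^{-2x}\le r$ satisfies $\mathcal T\underline w\ge\underline w$. So the symmetric functions $\mathcal T^nr$ decrease to a limit $w\ge\underline w$. As an infimum, $c_w$ commutes with decreasing limits, and hence $\mathcal Tw=w$.

Now $1/c_w$ is the product of two solutions of $(wh')'=p^2wh$, divided by their weighted Wronskian. It is therefore Lipschitz on $[0,L]$, uniformly in $p\le P$, and it vanishes at the ends. It is of class $C^{k+1}$ whenever $w$ is of class $C^k$. Thus $w$ is smooth and has boundary value $r$.

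To study $\lambda$, let $u$ solve $u''=(\lambda+p^2)u$ with $u(0)=0$ and $u'(0)=1$, and put $v(x)=u(L-x)$. Both are positive in $(0,L)$. With $W=u'v-uv'$, $m_-=u'/u$ and $m_+=-v'/v$ we have
\[
g=\frac{uv}{W}=\frac1{m_-+m_+},\qquad g''=2g\,(\lambda+p^2-m_-m_+),\qquad (gm_-m_+)'=-(\lambda+p^2)g' .
\]
Differentiating $w+\av g=r$ once, we see that
\begin{equation}\label{eq:T}
T=\av{g\,(p^2+m_-m_+)}-\sigma'^2
\end{equation}
is independent of $x$. This is the analogue of the constant found in \cite{BBGKO}. Differentiating twice gives
\begin{equation}\label{eq:trace}
r\lambda(x)=T-2\av{p^2g(x,p)} .
\end{equation}
At $x=L/2$ we have $\sigma'=0$ and $m_\pm=m$, where $m=1/(2g)$. The identity
\begin{equation}\label{eq:alg}
g\,(p^2+m^2)-\frac{p^2+\kappa^2}{2\kappa}=\Big(\frac1{2\kappa}-g\Big)+\frac{(m-\kappa)^2}{2m}
\end{equation}
therefore yields
\begin{equation}\label{eq:fP}
T=\frac{P\sqrt{1+P^2}}{2\pi}+f_P(L),\qquad f_P(L)=w(L/2)+\av{\frac{(m-\kappa)^2}{2m}}>0 .
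\end{equation}

Next we show that $\lambda$ is monotone. Integrating $\partial_y[(\partial_yG)^2-(\lambda+p^2)G^2]=-\lambda'G^2$ over $(0,x)$ and $(x,L)$ gives
\[
g'(x)=\frac{v(x)^2-u(x)^2}{W^2}-\int_0^LG(x,y)^2\lambda'(y)\,\rmd y .
\]
The ratio $u/v$ increases and equals $1$ at $L/2$. So for $x,y\le L/2$ we have $u(x)\le v(x)$ and $G(x,y)\ge G(x,L-y)\ge0$. Since $\lambda'$ is odd about $L/2$, equation \eqref{eq:trace} implies
\[
r\lambda'(x)\le\int_0^{L/2}J(x,y)\lambda'(y)\,\rmd y,\qquad J=2\av{p^2\big[G(x,y)^2-G(x,L-y)^2\big]}\ge0 .
\]
Because $\int G^2\,\rmd y=-\partial g/\partial(p^2)$, an integration by parts gives
\begin{equation}\label{eq:row}
2\av{p^2\int_0^LG(x,y)^2\,\rmd y}=-\av{p\,\partial_pg}\le\av g=r-w(x).
\end{equation}
Hence $\int J\,\rmd y<r$, and $\lambda'$ cannot have a positive maximum on $[0,L/2]$.

It remains to bound the minimum $\lambda_0=\lambda(L/2)$. At $L/2$, equation \eqref{eq:trace} reads $\lambda_0w=\av{g\,(m^2-p^2-\lambda_0)}$. By \eqref{eq:g} we have $m^2\ge p^2+\lambda_0$, so $\lambda_0\ge0$. Suppose that $\lambda_0\le1$, and put $\kappa_0=\sqrt{p^2+\lambda_0}\ge p$. Then
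\[
2p^2\Big(\frac1{2\kappa}-g\Big)\ge-\frac{(1-\lambda_0)\,p^2}{\kappa\kappa_0(\kappa+\kappa_0)}\ge-\frac{1-\lambda_0}{2\kappa}.
\]
On the other hand, \eqref{eq:trace} and \eqref{eq:fP} give $r(\lambda_0-1)=f_P+\av{2p^2(1/2\kappa-g)}$. Together these force $f_P\le0$, which is false. This completes the proof of Lemma~\ref{lem:cut}.

\section{Solutions of the renormalised equation}\label{sec:sol}

We call a solution on $(0,L)$ \emph{monotone} if $\lambda\ge1$, if $\lambda$ is nonincreasing on $(0,L/2)$, and if it is symmetric about $L/2$ when $L<\infty$. We write $\eta=\lambda-1$.

\begin{lemma}[Compactness]\label{lem:cpt}
There are constants $C$ and $x_1$ such that all monotone solutions with $P\ge1$ satisfy
\begin{equation}\label{eq:est}
w(x)\ge\av{\rme^{-2\kappa x}/2\kappa}\quad(0<x\le L/2),\qquad
w(x)+\eta(x)\le C\rme^{-2x}\quad(x_1\le x\le L/2).
\end{equation}
Any sequence of them with $(P_n,L_n)\to(P,L)\in[1,\infty]\times(0,\infty]$ has a subsequence that converges to a monotone solution for $(P,L)$. Here $\sigma_n$ converges locally uniformly, $\lambda_n$ converges almost everywhere and is locally uniformly bounded, and $g_n(x_n,p)\to g(x,p)$ whenever $x_n\to x\in(0,L)$.
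\end{lemma}

The first bound follows from (b). The bound $w\le C\rme^{-2x}$ for $1\le x\le L/2$ follows from $\sigma''\ge\sigma$, equation \eqref{eq:upper} and the maximum principle. To the left of $x$ the potential is at least $1+\eta(x)$, so \eqref{eq:g} gives $1/g(x,p)\ge\kappa+\sqrt{\kappa^2+\eta(x)}$. Keeping only $p\le1$ in \eqref{eq:gap}, we get $w(x)\ge c\min\{\eta(x),1\}$ with $c>0$. This proves \eqref{eq:est}.

The functions $\sigma_n$ are convex and, locally, uniformly bounded above and away from zero. Hence $\sigma_n'$ and the integrals of $\lambda_n$ are locally bounded. By monotonicity so is $\lambda_n$ itself. Helly's theorem provides a subsequence along which $\sigma_n$ and $\lambda_n$ converge as stated.

Fixed trial functions in \eqref{eq:g} give $\limsup1/g_n\le1/g$. For the converse, take almost minimising functions $u_n$ and extend them by zero. They are bounded in $H^1(\mathbb R)$. A weak limit $u$ equals $1$ at $x$ and tends to zero at the ends of $(0,L)$. By Fatou's lemma its energy is at most $\liminf1/g_n$. The functions $(u-\epsilon)_+/(1-\epsilon)$ are admissible, so $1/g\le\liminf1/g_n$.

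By (b) and (c), $0\le1/2\kappa-g_n\le C\kappa^{-3}$ locally uniformly, so \eqref{eq:gap} passes to the limit. The boundary conditions follow from \eqref{eq:est}, together with $w\le r$ when $P<\infty$. The lemma is proved.

\begin{theorem}[Existence, uniqueness and boundary behaviour]\label{th:exist}
For every $L\in(0,\infty]$, the gap equation with $P=\infty$ has exactly one solution on $(0,L)$. It is monotone and is the limit of the monotone solutions with finite cutoff. The profile $\sigma(x)$ is a continuous, nonincreasing function of $L\in(x,\infty]$. As $x\to0$,
\begin{equation}\label{eq:bdry}
\sigma(x)^2=\frac1{2\pi}\Big(\ln\frac1x-\gamma\Big)+o(1),\qquad
\lambda(x)=\frac{1+o(1)}{2x^2\ln(1/x)},
\end{equation}
where $\gamma$ is Euler's constant.
\end{theorem}

Existence follows from Lemmas~\ref{lem:cut} and \ref{lem:cpt}. Uniqueness and monotonicity in $L$ follow from Lemma~\ref{lem:comp}. Compactness and uniqueness together give convergence as $P\to\infty$ and continuity in $L$.

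To prove \eqref{eq:bdry}, note that the lower bound in \eqref{eq:est} is now $K_0(2x)/2\pi$. With \eqref{eq:upper}, this gives $w=(2\pi)^{-1}\ln(1/x)+O(1)$. The convex functions $t\mapsto\sigma(xt)/\sigma(x)$ thus tend to $1$ as $x\to0$, and their derivatives tend to $0$. Since $\lambda$ is monotone, $x^2\lambda(xt)\to0$ locally uniformly in $t>0$.

Put $\hat g(q)=g(x,q/x)/x$. For small $x$ it lies between the function $g_M(q)$ of (c), with $M=1$, and $(1-\rme^{-2q})/2q$. By \eqref{eq:g} it converges to the latter. Equation \eqref{eq:dil} and dominated convergence give
\[
w(x)+\frac{\ln x}{2\pi}\longrightarrow\frac1{2\pi}\int_0^\infty\Big[\frac1{\sqrt{1+q^2}}-\frac{1-\rme^{-2q}}q\Big]\rmd q=-\frac\gamma{2\pi}.
\]
It follows that $4\pi\sigma(x)[\sigma(xt)-\sigma(x)]\to-\ln t$ locally uniformly. The second derivatives in $t$ converge to $t^{-2}$ as distributions. They are monotone in $t$, so they converge pointwise. At $t=1$ we obtain $4\pi x^2w\lambda\to1$, which completes the proof of Theorem~\ref{th:exist}.

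In particular, neither $\lambda$ nor $\sigma$ vanishes anywhere, whatever the value of $L$. A nodeless profile that diverges like a power, as proposed in \cite{FNTY}, cannot solve \eqref{eq:gap}.

We now turn to the half-line. Define a positive measure on $\xi\in(1,\infty)$ by
\begin{equation}\label{eq:nu}
\rmd\nu(\xi)=\frac{\cosh s\,(1+\cosh s)}{2\pi\,(s^2+\pi^2/4)}\,\Big|\Gamma\Big(\frac34+\frac{\rmi s}{2\pi}\Big)\Big|^4\rmd s,\qquad \xi=\cosh s,\quad s>0 .
\end{equation}

\begin{theorem}[Exact half-line solution]\label{th:half}
Let $\Omega(t)=\int\rme^{-\xi t}\rmd\nu(\xi)$, and let $\mathsf K_x$ be the operator on $L^2(0,\infty)$ with kernel $\Omega(2x+y+y')$. For $P=L=\infty$ the solution is
\begin{align}
\lambda(x)&=1-2\frac{\rmd^2}{\rmd x^2}\ln\det(1-\mathsf K_x)
=1+\sum_{n\ge1}\frac8n\int\frac{(\xi_1+\dots+\xi_n)^2\prod_j\rme^{-2x\xi_j}\rmd\nu(\xi_j)}{(\xi_1+\xi_2)\cdots(\xi_{n-1}+\xi_n)(\xi_n+\xi_1)},\label{eq:lam}\\
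\sigma(x)&=A\,\rme^{-x}\bigg[1+\sum_{n\ge1}\int\frac{\prod_j\rme^{-2x\xi_j}\rmd\nu(\xi_j)}{(1+\xi_1)(\xi_1+\xi_2)\cdots(\xi_{n-1}+\xi_n)}\bigg],\qquad A=\frac{\Gamma(3/4)^2}{\pi}.\label{eq:sig}
\end{align}
The products run over $1\le j\le n$; for $n=1$ the denominators are $2\xi_1$ and $1+\xi_1$. Both series converge for all $x>0$.
\end{theorem}

We use Marchenko's theorem in the following form \cite[ch.~V]{CS}. Let $\eta\ge0$ and $\int_0^\infty(1+x)\eta\,\rmd x<\infty$. Let $\psi(x,k)\simeq\rme^{\rmi kx}$ be the Jost solution of $-\psi''+\eta\psi=k^2\psi$. Then $\psi(0,k)$ is analytic for $\operatorname{Im}k>0$. It is continuous and free of zeros for $\operatorname{Im}k\ge0$, and tends to $1$ at infinity. With
\[
S(k)=\frac{\psi(0,-k)}{\psi(0,k)},\qquad \Omega(t)=\frac1{2\pi}\int_{-\infty}^\infty[S(k)-1]\,\rme^{\rmi kt}\,\rmd k,
\]
and with $\mathsf K_x$ built from this $\Omega$, the function $a_x=(1-\mathsf K_x)^{-1}\Omega(2x+\cdot)$ gives
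\begin{equation}\label{eq:Mar}
\psi(x,k)=\rme^{\rmi kx}\Big[1+\int_0^\infty a_x(y)\,\rme^{\rmi ky}\,\rmd y\Big],\qquad \eta(x)=-2\frac{\rmd}{\rmd x}a_x(0).
\end{equation}
In the trace-class case, $a_x(0)=\partial_x\ln\det(1-\mathsf K_x)$ \cite{Dys}.

The singularity \eqref{eq:bdry} violates the integrability condition, so we begin with $1\le P<\infty$. Letting $L\to\infty$ in Lemma~\ref{lem:cpt} gives a monotone solution on the half-line. It satisfies \eqref{eq:trace} with some constant $T$. Hence $\lambda$ is bounded, and by iteration smooth, on $[0,\infty)$. By \eqref{eq:est}, Marchenko's theorem applies.

Any product $Y$ of two solutions of $-y''+\lambda y=Ey$ satisfies $Y'''=4(\lambda-E)Y'+2\lambda'Y$. This holds for $g$ with $E=-p^2$ and for $w$ with $E=0$. For real $k\ne0$, put $z=1+k^2$ and
\[
R(x)=\av{\frac{g(x,p)}{z+p^2}}+\frac{w(x)}z .
\]
The gap equation then gives
\[
R'''-4(\lambda-z)R'-2\lambda'R=4\big(\av g+w\big)'=0 .
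\]
So $R$ is a linear combination of $\psi^2$, $\bar\psi^2$ and $|\psi|^2$. As $x\to\infty$, it tends to the constant
\[
B_P(z)=\av{\frac1{2\kappa\,(z+p^2)}},
\]
because $1/2\kappa-g$ is nonnegative and its integral $w$ tends to zero. Consequently $R=B_P|\psi|^2$. At $x=0$ we have $g=0$ and $w=r$. For $F_P(k)=\psi(0,k)/\sqrt r$ we conclude that
\begin{equation}\label{eq:Jost}
|F_P(k)|^2=\frac1{zB_P(z)},\qquad S(k)=\frac1{zB_P(z)\,F_P(k)^2},\qquad \sigma(x)=\frac{\psi(x,\rmi)}{F_P(\rmi)} .
\end{equation}

As $P\to\infty$, the function $zB_P(z)$ increases to $(\theta/2\pi)\coth\theta$, where $k=\sinh\theta$. Now $\ln|F_P|$ is the Poisson integral of its boundary values, and $F_P(\rmi\xi)>0$ for $\xi>0$. Thus $F_P(\rmi\xi)$ decreases to $F(\rmi\xi)$, where $\ln|F|$ is the Poisson integral of $\frac12\ln(2\pi\theta^{-1}\tanh\theta)$. We claim that
\begin{equation}\label{eq:F}
F(k)=\frac{\sqrt2\,\pi}{\Gamma(\frac12+\zeta)\,\Gamma(1-\zeta)\,\sqrt{1+\sin2\pi\zeta}},\qquad k=\rmi\sin2\pi\zeta,\quad 0<\operatorname{Re}\zeta<\tfrac12 .
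\end{equation}
The right-hand side is invariant under $\zeta\to\frac12-\zeta$, so it is an analytic function of $k$ without zeros in the upper half-plane. At $\zeta=-\rmi\theta/2\pi$ the reflection formula gives $2\pi\theta^{-1}\tanh\theta$ for its squared modulus. By Stirling's formula, the logarithm of its modulus is $O(\ln\ln|k|)$ at infinity, and is therefore the Poisson integral in question. This proves \eqref{eq:F}. Setting $\zeta=\frac14$ gives $1/F(\rmi)=A$.

Next we compute the Marchenko kernel $\Omega_P$. The Stieltjes function $B_P$ is analytic and free of zeros outside $[-P^2,0]$. By \eqref{eq:Jost}, $S$ thus continues to the upper half-plane, cut along $k=\rmi\xi$ for $1\le\xi\le\sqrt{1+P^2}$. It tends to $1$ at infinity. It is $O(|z|^{-1/2})$ at the lower end of the cut and bounded at the upper end. On the right bank we have $z=-p^2+\rmi0$ with $p=\sqrt{\xi^2-1}$, and $\operatorname{Im}B_P=-1/(4p\xi)$. Wrapping the contour around the cut gives, for $t>0$,
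\[
\Omega_P(t)=\int_1^{\sqrt{1+P^2}}\rho_P(\xi)\,\rme^{-\xi t}\,\rmd\xi,\qquad
\rho_P(\xi)=\frac{1}{4\pi\xi p^3\,|B_P(-p^2+\rmi0)|^2F_P(\rmi\xi)^2}\le\frac{4\xi}{\pi pF(\rmi\xi)^2}.
\]
The bound is independent of $P$ and integrable against $\rme^{-\xi t}$. For $\xi=\cosh s$, that is $\theta=s+\rmi\pi/2$, we have
\[
|B_P|^2\to\frac{s^2+\pi^2/4}{(2\pi p\xi)^2},\qquad
F(\rmi\xi)^2=\frac{2\pi^2}{(1+\xi)\,|\Gamma(\frac34+\rmi s/2\pi)|^4}.
\]
Hence $\rho_P$ converges pointwise to the density of $\nu$.

The operator $\mathsf K_x^P$ is a superposition of the positive rank-one kernels $\rme^{-\xi(y+y')}$ with weights $\rme^{-2x\xi}\rho_P(\xi)$, where $\xi\ge1$. So $0\le\mathsf K_x^P\le\rme^{-2x}\mathsf K_0^P$. Also $\|\mathsf K_0^P\|\le1$, since $\mathsf K_0^P$ is a Hankel operator whose symbol $S$ has modulus $1$. By dominated convergence, $\mathsf K_x^P\to\mathsf K_x$ in trace norm and $\Omega_P(2x+\cdot)\to\Omega(2x+\cdot)$ in $L^2$, locally uniformly in $x>0$. The bound $\|\mathsf K_x\|\le\rme^{-2x}$ persists.

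By Theorem~\ref{th:exist} we may therefore pass to the limit in \eqref{eq:Mar} and in the last equation of \eqref{eq:Jost}. The Neumann series gives \eqref{eq:sig}. The series $-\ln\det(1-\mathsf K_x)=\sum_n n^{-1}\operatorname{tr}\mathsf K_x^n$ is a convergent Laplace transform of a positive measure. It can be differentiated term by term, which gives \eqref{eq:lam}. This completes the proof of Theorem~\ref{th:half}.

\section{Application to the Casimir force}\label{sec:force}

Equations \eqref{eq:formal} are the stationarity conditions of the energy $N\{\sum_n\omega_n+\int[\sigma'^2+\lambda(\sigma^2-r)]\}$ \cite{BKO}. With the cutoff $P<\infty$, the sum is replaced by $\av{\ln D}$. Here $D(p)=u(L)$ is the Gel'fand--Yaglom determinant of $H+p^2$ \cite{GY}. For bounded $\lambda$ with $H>0$ we thus set
\[
\mathcal E[\lambda;L,P]=\av{\ln D}+\min_{\sigma(0)=\sigma(L)=\sqrt r}\int_0^L(\sigma'^2+\lambda\sigma^2)-r\int_0^L\lambda .
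\]
Let $e_P(L)$ be its value at the solution of Lemma~\ref{lem:cut}. The renormalised tension is $N\tau(L)$, where
\[
\tau(L)=\lim_{P\to\infty}\Big[e_P'(L)-\frac{P^2}{2\pi}\Big].
\]
A positive tension means attraction.

\begin{theorem}[Casimir force]\label{th:force}
The limit exists for every finite $L$ and equals $\tau(L)=1/4\pi+f(L)$, where
\begin{equation}\label{eq:f}
f(L)=\sigma(L/2)^2+\frac1\pi\int_0^\infty\frac{[1-2\kappa\,g(L/2,p)]^2}{4\,g(L/2,p)}\,\rmd p>0
\end{equation}
is evaluated at the solution of Theorem~\ref{th:exist}. The function $f$ is continuous and nonincreasing, and
\begin{equation}\label{eq:asym}
f(L\to0)=\frac{\pi}{12L^2}\,[1+o(1)],\qquad
f(L\to\infty)=\frac{4\,\Gamma(3/4)^4}{\pi^2}\,\rme^{-L}\,[1+o(1)] .
\end{equation}
\end{theorem}

With $\Lambda$ restored, the tension is $N\Lambda^2[1/4\pi+f(\Lambda L)]$. The force is attractive whether or not the bulk term $N\Lambda^2/4\pi$ is subtracted. The proof occupies the next two subsections.

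\subsection{Sign and monotonicity}

The first variation of $\ln D$ is $\int g\,\delta\lambda$, and the second is $-\iint G^2\,\delta\lambda\,\delta\lambda\le0$. The remaining part of $\mathcal E$ is a minimum of affine functions of $\lambda$. So $\mathcal E$ is concave, with gradient $\av g+\sigma^2-r$. Therefore $e_P(L)=\max_\lambda\mathcal E$.

Join one half of the maximiser for $L_1$ to one half of the maximiser for $L_2$. The result is an admissible potential on an interval of length $(L_1+L_2)/2$. In terms of midpoint values, $D_j=2u_j^2m_j$, and the new determinant is $u_1u_2(m_1+m_2)\ge\sqrt{D_1D_2}$. The minimum over $\sigma$ can only decrease if continuity at the junction is dropped, and it then equals the mean of the two original minima. Hence $e_P$ is midpoint concave.

Next take the symmetric potential on $(0,2\ell)$ that agrees on $(0,\ell)$ with the maximiser for $L$. For $\ell$ near $L/2$, its energy is a smooth minorant of $e_P(2\ell)$, with equality at $2\ell=L$. Its determinant is $2u(\ell)u'(\ell)$, and its minimising $\sigma$ has $\sigma'(\ell)=0$. The derivative of this energy with respect to $2\ell$, at $2\ell=L$, is
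\[
\av{g\,(m^2+p^2+\lambda)}+\lambda w-\lambda r=T ,
\]
with all quantities taken at $L/2$. Being midpoint concave and locally bounded below, $e_P$ is concave. A concave function touched from below by a smooth one is differentiable at that point. Thus $e_P'=T$, and $f_P$ is nonincreasing.

By (b) and (c), the integrand in \eqref{eq:fP} is $O(\kappa^{-3})$, uniformly in $P\ge1$ and locally uniformly in $L$. Lemma~\ref{lem:cpt} and Theorem~\ref{th:exist} now give $f_P\to f$ and the continuity of $f$. Finally, $P\sqrt{1+P^2}-P^2\to\frac12$, which accounts for the term $1/4\pi$.

\subsection{Short and long intervals}

As $L\to0$, equations \eqref{eq:upper} and \eqref{eq:est} give $w(Lt)=(2\pi)^{-1}\ln(1/L)+O(1)$, locally uniformly in $t\in(0,1)$. As in the proof of \eqref{eq:bdry}, it follows that $L^2\lambda(Lt)\to0$ locally uniformly and that $g(L/2,q/L)/L\to\tanh(q/2)/2q$. Using (b) and (c) for domination, we find
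\[
L^2f(L)\to\frac1\pi\int_0^\infty\frac{q\,[1-\tanh(q/2)]^2}{2\tanh(q/2)}\,\rmd q=\frac1\pi\int_0^\infty\frac{2q\,\rmd q}{\rme^{2q}-1}=\frac\pi{12}.
\]

For large $L$, write $\sigma(x)=\sigma(L/2)\,h(y)\cosh y$ with $y=L/2-x$. Then $(h'\cosh^2y)'=\eta h\cosh^2y$, with $h(0)=1$ and $h'(0)=0$. The function $h$ is nondecreasing, and $\cosh^2y\int_y^\infty\cosh^{-2}\le1$. Hence
\[
0\le\ln h\le\int_x^{L/2}\eta\le C\rme^{-2x},\qquad x_1\le x\le L/2 .
\]
Let first $L\to\infty$ and then $x\to\infty$. Theorems~\ref{th:exist} and \ref{th:half} give $\sigma(L/2)\,\rme^{L/2}\to2A$.

It remains to show that the integral in \eqref{eq:f} is negligible. We estimate it at finite $P\ge1$, with constants independent of $P$. We have $m_-\ge\kappa$, so the Riccati equation gives $(m_--\kappa)'\le\eta-2\kappa(m_--\kappa)$. Since $\lambda$ is bounded on $(x_1,x_1+1)$, we also have $m_--\kappa\le C$ at $x_1+1$. Integrating up to $L/2$ with the aid of \eqref{eq:est}, we obtain $m-\kappa\le CL\rme^{-L}/\kappa$ for large $L$. The integral is therefore $O(L^2\rme^{-2L})$, and $f\simeq4A^2\rme^{-L}$. This completes the proof of Theorem~\ref{th:force}.

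\subsection{Agreement with the point-splitting energy}

The repulsion reported in \cite{BBGKO} refers to a differently regularised energy. In our notation, equation (7.2) of that paper reads
\begin{align}
\frac{E(L)}N&=L\,\mathcal E_0+\frac1\pi\int_0^{L/2}\lambda\,\rmd x,\label{eq:EB}\\
\mathcal E_0&=\lim_{\epsilon\to0}\Big[\frac12\sum_n\Big(\omega_n\varphi_n^2+\frac{\varphi_n'^2}{\omega_n}\Big)\rme^{-\epsilon\omega_n}-\frac1{\pi\epsilon^2}\Big]_{x=L/2}.\nonumber
\end{align}
The integral diverges at $x=0$. Only differences $E(L_2)-E(L_1)$, formed with a common lower limit that tends to zero, are meaningful.

\begin{theorem}[Equivalence of the two energies]\label{th:equiv}
One has $\mathcal E_0=-\tau(L)$. The differences of \eqref{eq:EB} are finite, and $\rmd E/\rmd L=N\tau(L)>0$.
\end{theorem}

At the midpoint, $\sum_n\varphi_n^2/(\omega_n^2+p^2)=g$. Similarly, $\sum_n\varphi_n'^2/(\omega_n^2+p^2)=-gm^2$ after a $p$-independent subtraction. For $\epsilon>0$, the half-sum in $\mathcal E_0$ is therefore $-\av{g\,(p^2+m^2)\cos p\epsilon}$, in the sense of distributions. For $\lambda\equiv1$ on the whole line this expression equals $K_2(\epsilon)/2\pi=1/\pi\epsilon^2-1/4\pi+o(1)$. By \eqref{eq:alg}, the difference of the two tends to $-f$. Hence $\mathcal E_0=-\tau$.

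For the second statement we return to finite $P$. Let $\lambda^s(x)=s^{-2}\lambda(x/s)$, where $\lambda$ is the maximiser. At fixed $r$, a change of variables gives
\[
\mathcal E[\lambda^s;sL,P/s]=s^{-1}\big[e_P(L)+(P/\pi)\ln s\big].
\]
The function $\mathcal E[\lambda^s;sL,P]$ touches $e_P(sL)$ from below at $s=1$, so its derivative there is $LT$. Differentiating at $s=1$ thus gives
\begin{equation}\label{eq:virial}
e_P(L)+LT=\frac P\pi\,\big[1+\ln D(P)\big].
\end{equation}
Let $\Delta$ denote the difference between the values of a quantity for $L_2$ and $L_1$. We shall show that
\begin{equation}\label{eq:limD}
P\,\Delta\big[\ln D(P)-PL\big]\to\Delta\int_0^{L/2}\lambda\,\rmd x\qquad(P\to\infty),
\end{equation}
with a finite right-hand side. Then \eqref{eq:virial} yields $\int_{L_1}^{L_2}\tau\,\rmd L+\Delta(L\tau)=\pi^{-1}\Delta\int_0^{L/2}\lambda$, which is the assertion.

Fix $0<a<\frac12\min(L_1,L_2)$. We first show that $\Delta\lambda$ is bounded on $[0,a]$, uniformly in $P\ge1$. On $[a/2,a]$ this follows from Lemma~\ref{lem:cpt}. For $x\le a/2$, the resolvent identity on $(0,a)$ gives
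\[
-\Delta g(x,p)=\int_0^aG_1(x,y)\,G_2(x,y)\,\Delta\lambda(y)\,\rmd y+G_1(x,a)\,G_2(x,a)\,\Delta m_+(a).
\]
Here $|\Delta m_+(a)|\le C$, because $\kappa\le m_+(a)\le\kappa+C$. Also $G_j(x,a)\le\rme^{-\kappa a/2}/2\kappa$, and $\Delta T=\Delta f_P$ is bounded. We insert this into \eqref{eq:trace} and use $2G_1G_2\le G_1^2+G_2^2$ with \eqref{eq:row}. The result is
\[
r\,|\Delta\lambda(x)|\le C+\Big[r-\frac{w_1(x)+w_2(x)}2\Big]\max_{[0,a]}|\Delta\lambda| .
\]
By \eqref{eq:est}, $w_1$ and $w_2$ are bounded away from zero on $[0,a]$. So the maximum is also bounded when it is attained in $[0,a/2]$.

Now write, at $p=P$,
\[
\ln D=2\ln u(a)+2\int_a^{L/2}m_-\,\rmd x+\ln2m .
\]
On $[a,L/2]$ we have $m_--P=O(1/P)$, since $\lambda\ge0$ is locally uniformly bounded. The last term therefore does not contribute to \eqref{eq:limD}. Integrating the Riccati equation $m_-'=\lambda+P^2-m_-^2$ gives $2P\int_a^{L/2}(m_--P)\to\int_a^{L/2}\lambda$.

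Finally, $u(a)$ is the determinant for the interval $(0,a)$. Hence $\Delta\ln u(a)=\int_0^1\rmd t\int_0^ag^t(x,P)\,\Delta\lambda\,\rmd x$, where $g^t$ belongs to the potential $\lambda_1+t\Delta\lambda$ on $(0,a)$. By (b) and (c), $2Pg^t$ is at most $1$ and tends to $1$ at each interior point. Dominated convergence gives $2P\Delta\ln u(a)\to\int_0^a\Delta\lambda$. This proves \eqref{eq:limD} and Theorem~\ref{th:equiv}.

\section{Concluding remarks}\label{sec:end}

The renormalised gap equation has a single branch of solutions. It depends continuously on $L$, with $\sigma>0$ and $\lambda\ge\Lambda^2$ throughout. This confirms the picture put forward in \cite{BKO}, including the boundary singularity \eqref{eq:BKO}. The repulsive regimes reported in \cite{FNTY,BBGKO} do not occur for aligned boundaries. At large separation the Casimir part of the force decays as a pure exponential, with amplitude $4\Gamma(3/4)^4/\pi^2\approx0.914$ in units of $N\Lambda^2$. The factor $L^{-1/2}$ that the mirror-image ansatz of \cite{BBGKO} produces for a constant coefficient is absent.

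Our results concern the saddle-point equations, that is, the leading order in $1/N$. For finite $L$ we have not found the profile in closed form, and we have proved continuity in $L$ but not analyticity. Boundary fields at a relative angle \cite{BGKO} are also not covered. In that case $\sigma$ has two components, and the comparison principle of section~\ref{sec:gap} does not apply as it stands.

\end{document}
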